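\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Fr}{\mathsf V}
\newcommand{\TT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\triv}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The modular branching rule in all levels at $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

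\begin{abstract}
For the quantum general linear group over $\C$ at $q=-1$, we determine the
whole socle of the restriction of every simple module from $\GL_n$ to
$\GL_{n-1}$, and the socle of its tensor product with every exterior power.
For the finite Hecke algebra of type $A$ at $q=-1$, this gives the socles of
all Bernstein--Zelevinsky derivatives of all simple modules. The answers come
from a single recursion on lattice paths. The rule of Kleshchev and Brundan is
its first level.
\end{abstract}

\maketitle

\section{Introduction}

Kleshchev \cite{Kl} found the socle of the restriction of a simple module from
the symmetric group $\mathfrak S_N$ to $\mathfrak S_{N-1}$. His rule was
extended to Hecke algebras by Brundan \cite{Br1}, to cyclotomic Hecke algebras
by Ariki \cite{Ari}, and to affine Hecke algebras by Grojnowski and Vazirani
\cite{GV}, Vazirani \cite{Va}, and Ariki, Jacon and Lecouvey \cite{AJL}. In all
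these results one node is removed, and the answer is a Kashiwara operator.

This is the first case of a larger problem, from which Kleshchev's proof
started. The restriction of a simple $\GL_n$-module $L(\lambda)$ to
$\GL_{n-1}$ is a direct sum of \emph{levels}, and in level $k$ one removes $k$
nodes from $\lambda$. The modular branching rule describes the socle of level
one, and one asks for the socle of every level. For the Hecke algebra $H_N$,
the analogue of level $k$ is the $k$-th Bernstein--Zelevinsky derivative of a
module $D$, that is, the $H_{N-k}$-module $\Hom_{H_k}(\triv,D)$.

Brundan, Kleshchev and Suprunenko \cite{BKS} determined when the whole
restriction is semisimple. Shchigolev studied highest weight vectors in higher
levels, and found a criterion for their existence when fewer than $p$ nodes are
removed from one row \cite{Sh1}; see also \cite{Sh2}. For representations of
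$p$-adic groups, where the parameter is not a root of unity, Chan \cite{Ch} has
constructed the simple quotients of the derivatives. As far as we know, no rule
covering all simple modules and all levels has been found at any root of unity
or in any positive characteristic.

We give such a rule for $q=-1$ over $\C$. To two weights $\lambda$ and $\mu$ we
attach the word
$$
w(\lambda,\mu)=(\lambda_i+\mu_i-2i)_{i}
$$
in the alphabet $\Z/4\Z$, and we read it as a path in the square lattice. In
Definition \ref{good} we single out the \emph{good} paths by a procedure which
repeatedly shortens straight runs and cancels zigzags. We prove that
$$
\Soc(L(\mu)\otimes\Lambda^k)=\bigoplus_\lambda L(\lambda),
$$
where $\lambda$ runs through the weights obtained from $\mu$ by adding $1$ to
$k$ of the entries in such a way that $w(\lambda,\mu)$ is good. The same
procedure gives the socles of all derivatives of the simple $H_N$-modules.
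Applied to columns in place of rows, it gives the socle of the restriction from
quantum $\GL_n$ to quantum $\GL_{n-1}$. Higher levels do not behave like the
first: already for $k=2$ the length of the socle is unbounded.

The proof goes back and forth between the two sides of skew Howe duality. The
idea of studying simple modules through the tilting modules of the dual group
comes from Donkin \cite{Do2}, Mathieu and Papadopoulo \cite{MP}, and Brundan and
Kleshchev \cite{BK}. At $q=-1$ two further facts are available. The relevant
tilting modules are projective, so that they are again governed by simple
modules, and the exterior algebra is a quotient of the symmetric algebra.
Together these replace a word by a shorter word, unless the path reverses
direction both horizontally and vertically. In that remaining case we construct
homomorphisms from a quantum form of the Cartier operator, and obstructions from
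tensor products with Frobenius twists. The shortening step resembles the
$10$-elimination known from box-ball systems, but that theory is not used.

Both facts are special to $q=-1$, and the first also needs characteristic zero.
We do not solve the problem at other roots of unity or for $\GL_n$ in
characteristic $p$, and on the Hecke algebra side we treat the finite algebra
and not the affine one.

Section 2 collects the facts we need about the quantum general linear group.
Section 3 defines good words and states the results. In section 4 we translate
the problem into one about tilting modules. Section 5 proves the rule for
exterior powers, and section 6 deduces the two branching rules.

\section{Preliminaries}

Throughout, the ground field is $\C$ and $q=-1$. Our general reference is
\cite{Do2}.

\subsection{The quantum general linear group}
Let $G_n$ be the quantum general linear group of Dipper and Donkin. Modules are
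rational and finite dimensional. Up to a cocycle twist \cite{DPW}, they are the
integrable modules over Lusztig's form of $U_v(\mathfrak{gl}_n)$ at $v^2=-1$,
and we use both descriptions. They form a rigid braided category. There is a
contravariant duality which fixes the simple modules and commutes with tensor
products up to isomorphism.

Weights are elements of $\Z^n=\bigoplus\Z\epsilon_i$. We put
$$
\epsilon_I=\sum_{i\in I}\epsilon_i,\quad
\omega_c=\epsilon_1+\cdots+\epsilon_c,\quad
\delta=(n-1,\dots,1,0),
$$
and $w_0$ reverses the entries of a weight. For dominant $\lambda$, we have the
simple module $L(\lambda)$, the Weyl module $\Delta(\lambda)$, its contravariant
dual $\nabla(\lambda)$ and the indecomposable tilting module $T(\lambda)$. Let
$V$ be the natural module, and let $\Lambda^k$, $S^k=\nabla(k\epsilon_1)$ and
$\Gamma^k=\Delta(k\epsilon_1)$ be its exterior, symmetric and divided powers.
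We have $\Lambda^n=\det$ and $(\Lambda^k)^*\simeq\Lambda^{n-k}\otimes\det^{-1}$.

A weight $\lambda$ is \emph{restricted} if $\lambda_i-\lambda_{i+1}\in\{0,1\}$
for $1\le i<n$. A \emph{restricted partition} is a partition for which this
holds for all $i\ge1$; equivalently, its conjugate $\lambda'$ has distinct
parts. The number of parts of $\lambda$ is $\ell(\lambda)$.

Let $\Fr(\nu)$ be the pullback, under the Frobenius morphism, of the simple
$\GL_n(\C)$-module of highest weight $\nu$. Tensor products and restrictions of
these modules decompose as they do for $\GL_n(\C)$. We recall the tensor product
theorems from \cite[\S\S3.2, 3.3]{Do2}; for part (2), which uses that
$\GL_n(\C)$ is linearly reductive, see also \cite[\S5]{DV}.

\begin{thm}\label{tensor}
Let $\kappa$ be restricted and $\nu$ dominant.
\begin{enumerate}
\item[(1)] $L(\kappa+2\nu)\simeq L(\kappa)\otimes\Fr(\nu)$.
\item[(2)] Projective and injective $G_n$-modules coincide. The indecomposable
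ones are the $T(\beta)$ with $\beta$ strictly decreasing. If
$\beta=\delta+\kappa+2\nu$, then $T(\beta)\simeq T(\delta+\kappa)\otimes\Fr(\nu)$,
and its head is $L(\hat\beta)$, where
$$
\hat\beta=\delta+w_0\kappa+2\nu.
$$
\end{enumerate}
\end{thm}

By (1), tensoring with $\Fr(\nu)$ or with its dual preserves semisimplicity.
By adjunction, tensoring with $\Fr(\nu)$ therefore commutes with $\Soc$ and
$\Rad$. Recall also that the tensor product of a projective module with any
module is projective.

\subsection{Good filtrations}
Let $B^+$ be the Borel subgroup whose roots are positive. We use the following
standard facts \cite{Do1}, \cite{Do2}.

\begin{enumerate}
\item[(G1)] Modules with a Weyl filtration are closed under tensor products, and
so are modules with a good filtration. If $X$ has a Weyl filtration and $Y$ has
a good filtration, then $\Ext^1(X,Y)=0$.
\item[(G2)] For such $X$ and $Y$, the space $\Hom(X,Y)$ is spanned by maps which
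factor through some $T(\sigma)$ such that $\Delta(\sigma)$ occurs in $X$ and
$\nabla(\sigma)$ occurs in $Y$. This is \cite[Theorem 3.1]{AST}, whose proof is
a formal consequence of the vanishing in (G1).
\item[(G3)] If $Y$ has a good filtration and $\gamma_i-\gamma_{i+1}\ge-1$ for
all $i$, then $\Ext^1_{B^+}(\C_\gamma,Y)=0$. Indeed, for dominant $\gamma$ this
group is $\Ext^1(\Delta(\gamma),Y)$ by Kempf's theorem, and if some difference is
$-1$ then all the relevant derived induction functors vanish.
\end{enumerate}

We write $v_\alpha$ for a highest weight vector of $L(\alpha)$,
$\Delta(\alpha)$ or $T(\alpha)$. We write $\pi_\beta$ for the projection of
$L(\beta)$, $\nabla(\beta)$ or $T(\beta)$ onto its highest weight line. It is
equivariant for the opposite Borel subgroup. If $\phi$ maps a module of the
first kind to the tensor product of a module of the second kind with a module
$W$, its \emph{leading coefficient} is
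$$
c(\phi)=(\pi_\beta\otimes1)\phi(v_\alpha)\in W_{\alpha-\beta}.
$$

\begin{enumerate}
\item[(G4)] By Frobenius reciprocity, $c$ is injective on
$\Hom(\Delta(\alpha),\nabla(\beta)\otimes W)$. If $\alpha$ and $\beta$ are
partitions and $W=S^k$, then by Pieri's rule this space is nonzero if and only if
$\alpha/\beta$ is a horizontal strip of size $k$. In that case (G1) gives a map
$\phi:T(\alpha)\to T(\beta)\otimes S^k$ with $c(\phi)\ne0$.
\end{enumerate}

\subsection{The symmetric algebra}
The algebra $S=\bigoplus_kS^k$ has a basis of monomials in $x_1,\dots,x_n$, and a
product of monomials is a nonzero multiple of a monomial. As $q=-1$, the
elements $x_i^2$ span a submodule $\Fr(\epsilon_1)\subseteq S^2$. If $\mm$ is the
ideal which they generate, then $S/\mm=\bigoplus_k\Lambda^k$. The next lemma
provides our Cartier operator.

\begin{lem}\label{cartier}
For $s\ge0$ there is a homomorphism $S^{n+2s}\to\det\otimes\Fr(s\epsilon_1)$
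which is nonzero on every monomial whose exponents are all odd.
\end{lem}
\begin{proof}
The submodule $\mm^{s+1}$ is spanned by the monomials $x^a$ with
$\sum\lfloor a_i/2\rfloor>s$. Hence the monomials with odd exponents form a basis
of the degree $n+2s$ part of $S/\mm^{s+1}$. This module has the same character as
the simple module $\det\otimes\Fr(s\epsilon_1)$.
\end{proof}

\section{Good words and the branching rules}

\subsection{Good words}
A \emph{word} is a finite sequence $w=w_1\cdots w_m$ in $\Z/4\Z$. We picture the
letters $0,1,2,3$ as unit steps east, north, west and south. The word has a
\emph{right turn} at $i$ if $w_{i+1}-w_i=3$, and a \emph{reversal} at $i$ if
$w_{i+1}-w_i=2$. A reversal is \emph{even} or \emph{odd} according to the parity
of $w_i$. A \emph{run} is a maximal string of equal consecutive letters. Let
$\partial_0w$ be the word obtained by removing one letter from each run of even
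letters. Define $\partial_1w$ in the same way with odd letters.

A \emph{height sequence} is a sequence $y\in\Z^m$ with $0\le y_i-y_{i+1}\le2$
for $1\le i<m$. Its word is $(y_i-2i)_{1\le i\le m}$. The words without right
turns are exactly the words of height sequences, and $y$ is determined by its
word up to adding a multiple of $4\omega_m$. Even reversals correspond to repeated
even entries of $y$, and odd reversals to repeated odd entries.

We write $\bar y$ for the strictly decreasing sequence which consists of $y_1$,
$y_m$, and those integers strictly between them that occur in $y$ an odd number
of times.

\begin{defn}\label{good}
The empty word is \emph{good}, and a word with a right turn is not good. For any
other word $w$, with height sequence $y$, we apply the first of the following
rules whose hypothesis holds.
\begin{enumerate}
\item[(1)] If $w$ has an even letter and no odd reversal, then $w$ is good if and
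only if $\partial_0w$ is good.
\item[(2)] If $w$ has no even reversal, then $w$ is good if and only if
$\partial_1w$ is good.
\item[(3)] If $w$ has reversals of both parities, then $w$ is good if and only if
$\bar y$ is a height sequence and its word is good.
\end{enumerate}
\end{defn}

Each rule shortens the word, so that at most $m$ steps are needed.

\subsection{The statement}
For $\lambda,\mu\in\Z^m$, put $w(\lambda,\mu)=(\lambda_i+\mu_i-2i)_{1\le i\le m}$.

\begin{thm}\label{pieri}
Let $\mu$ be a dominant weight of $G_m$ and $0\le k\le m$. Then
$$
\Soc(L(\mu)\otimes\Lambda^k)\simeq\Top(L(\mu)\otimes\Lambda^k)\simeq
\bigoplus_IL(\mu+\epsilon_I),
$$
where $I$ runs through the $k$-element subsets of $\{1,\dots,m\}$ such that
$w(\mu+\epsilon_I,\mu)$ is good.
\end{thm}

For partitions $\mu\subseteq\lambda$, we define the \emph{column word} by
$$
w^*(\lambda,\mu)=(\lambda'_j+\mu'_j-2j)_{j=\lambda_1,\,\lambda_1-1,\,\dots,\,1}.
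$$
Let $\lambda$ be a dominant weight of $G_r$. After tensoring with a power of
$\det$ we may assume $\lambda_r=0$. Then $\lambda=\lambda^0+2\lambda^1$ for a
unique restricted partition $\lambda^0$ and a unique partition $\lambda^1$.

\begin{thm}\label{branching}
With this notation,
$$
\Soc\bigl(\Res^{G_r}_{G_{r-1}}L(\lambda)\bigr)\simeq
\bigoplus_{\mu^0,\mu^1}L(\mu^0+2\mu^1),
$$
where $\mu^0$ and $\mu^1$ run through the partitions such that $\lambda^0/\mu^0$
and $\lambda^1/\mu^1$ are horizontal strips and $w^*(\lambda^0,\mu^0)$ is good.
All these $\mu^0$ are restricted, and the socle is multiplicity free.
\end{thm}

Let $H_N$ be the Hecke algebra of $\mathfrak S_N$ with quadratic relation
$(T_i+1)^2=0$, and let $\triv$ be its unique one dimensional module. The simple
$H_N$-modules $D^\lambda$ are the images of the $G_N$-modules $L(\lambda)$ under
the Schur functor, where $\lambda$ is a restricted partition of $N$. We regard
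$\Hom_{H_k}(\triv,D^\lambda)$ as an $H_{N-k}$-module through
$H_{N-k}\otimes H_k\subseteq H_N$.

\begin{thm}\label{hecke}
For $0\le k\le N$, we have
$$
\Soc\bigl(\Hom_{H_k}(\triv,D^\lambda)\bigr)\simeq\bigoplus_\mu D^\mu,
$$
where $\mu$ runs through the restricted partitions of $N-k$ such that
$\lambda/\mu$ is a vertical strip and $w(\lambda,\mu)$, computed in $\Z^N$, is
good.
\end{thm}

\begin{exmp}
(1) Let $\mu=(2,2,2,1,1,0)$ and $\lambda=(3,3,2,1,1,0)$. The word is $312200$, and
$y=(5,5,4,2,2,0)$. As $\bar y=(5,4,0)$ is not a height sequence, $L(\lambda)$ does
not embed in $L(\mu)\otimes\Lambda^2$. On the other hand, both $31220$ and $12200$
are good. For the latter, the steps are $12200\mapsto120\mapsto1\mapsto\emptyset$.

(2) Let $r\ge2$, and let $\mu\in\Z^{3r}$ have each of $r-1,\dots,1,0$ as an entry
three times. Add $1$ to the first two entries of one of the $r$ triples. The word
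of $\bar y$ is then constant, except possibly for a left turn after its first
letter, and it is good. Hence $\Soc(L(\mu)\otimes\Lambda^2)$ has length at least
$r$, whereas $\Soc(L(\mu)\otimes V)$ always has length at most two.
\end{exmp}

\subsection{Realized words}
Let $y\in\Z^m$ be a height sequence with $k$ odd entries. Rounding entrywise, we
obtain restricted weights
$$
\mu=\lfloor y/2\rfloor,\qquad\lambda=\lceil y/2\rceil,
$$
and the word of $y$ is $w(\lambda,\mu)$. We say that $y$ is \emph{realized} if
$L(\lambda)$ embeds in $L(\mu)\otimes\Lambda^k$. Tensoring with $\det$ shows that
this is unchanged when we add $2\omega_m$ to $y$. A word is \emph{realized} if it
is empty, or if it is the word of a realized height sequence.

\begin{lem}\label{levi}
Let $\mu$ be dominant. The head and the socle of $L(\mu)\otimes\Lambda^k$ are
isomorphic and multiplicity free, and their constituents have the form
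$L(\lambda)$ with $\lambda=\mu+\epsilon_I$. For such a constituent and any
interval $J\subseteq\{1,\dots,m\}$, the $G_{|J|}$-module $L(\lambda|_J)$ embeds in
$L(\mu|_J)\otimes\Lambda^{|I\cap J|}$.
\end{lem}
\begin{proof}
The first assertion follows from contravariant duality and (G4). For the second,
restrict to the Levi subgroup defined by $J$. The sum of the weight spaces of
$L(\lambda)$ whose weights agree with $\lambda$ outside $J$ is a direct summand
isomorphic to $L(\lambda|_J)$ \cite[\S4.2]{Do2}. Likewise
$L(\mu|_J)\otimes\Lambda^{|I\cap J|}$ is a direct summand of
$L(\mu)\otimes\Lambda^k$. The induced map between these summands has the same
leading coefficient as the embedding, so it is nonzero.
\end{proof}

\begin{lem}\label{steinberg}
Write $\mu=\mu^0+2\nu$ with $\mu^0$ restricted and $\nu$ dominant. Then
$$
\Soc(L(\mu)\otimes\Lambda^k)\simeq\bigoplus_IL(\mu+\epsilon_I),
$$
summed over the $k$-element sets $I$ such that $w(\mu+\epsilon_I,\mu)$ is
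realized. For these $I$, the weight $\mu^0+\epsilon_I$ is restricted.
\end{lem}
\begin{proof}
For $G_2$, the module $V\otimes V=T(2,0)$ has socle $\det$, so that $L(2,0)$ does
not embed in it. By Lemma \ref{levi} with $|J|=2$, every constituent of
$\Soc(L(\mu^0)\otimes\Lambda^k)$ therefore has a restricted highest weight
$\mu^0+\epsilon_I$. Now $\mu^0+\epsilon_I$ is restricted if and only if
$2\mu^0+\epsilon_I$ is a height sequence, and this holds if and only if
$w(\mu^0+\epsilon_I,\mu^0)=w(\mu+\epsilon_I,\mu)$ has no right turn. This proves
the lemma for $\mu^0$. Tensor with $\Fr(\nu)$ and use Theorem \ref{tensor}(1).
\end{proof}

Thus Theorem \ref{pieri} says that a word is realized if and only if it is good.

\begin{lem}\label{symmetries}
If $y$ is realized, then so are $y\pm\omega_m$, $-w_0y$, and every subsequence of
consecutive entries of $y$.
\end{lem}
\begin{proof}
Replacing $y$ by $y+\omega_m$ replaces $(\lambda,\mu,k)$ by
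$(\mu+\omega_m,\lambda,m-k)$. The first claim follows by adjunction, because
$(\Lambda^k)^*\simeq\Lambda^{m-k}\otimes\det^{-1}$ and heads agree with socles.
Replacing $y$ by $-w_0y$ replaces $(L(\lambda),L(\mu))$ by
$(L(\mu)^*,L(\lambda)^*)$, so the second claim follows by adjunction too. The
third is Lemma \ref{levi}.
\end{proof}

\section{Howe duality and primitive forms}

\subsection{The duality functor}
Let $\Pol_m$ be the category of polynomial $G_m$-modules. Fix $M$ larger than all
ranks and degrees under consideration, and let $P(\lambda)$ be the projective
cover of $L(\lambda)$ in $\Pol_M$. The truncation functor $\Pol_M\to\Pol_m$ is an
exact monoidal quotient functor which kills the $L(\lambda)$ with
$\ell(\lambda)>m$ \cite[\S4.2]{Do2}. For $\ell(\lambda)\le m$, it takes
$P(\lambda)$ to the projective cover of $L(\lambda)$ in $\Pol_m$, and it does not
change $\Hom(P(\lambda),-)$.

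We use Donkin's Ringel duality \cite[\S4.1]{Do2} in the monoidal form given by
Brundan \cite{Br2}.

\begin{thm}\label{howe}
For each $n\ge1$ there is a full additive monoidal functor $\Sigma$ from projective
objects of $\Pol_M$, in degrees at most $M$, to tilting $G_n$-modules, such that
$\Sigma\Gamma^k=\Lambda^k$. It takes $P(\lambda)$ to $T(\lambda')$ if
$\lambda_1\le n$, and to zero otherwise. A morphism killed by $\Sigma$ factors
through a direct sum of modules $P(\sigma)$ with $\sigma_1>n$.
\end{thm}

\begin{lem}\label{forms}
Work in $\Pol_m$ or in the category of all $G_n$-modules. Let $P$ and $Q$ be
indecomposable projective objects, and let $X$ be any object. Then
$\Hom(\Top(Q)\otimes X,\Top(P))$ is isomorphic to the space of linear forms on
$\Hom(P,Q\otimes X)$ which vanish on all composites $\phi f$ and
$(g\otimes1)\phi$, where $f:P\to P'$ and $g:P'\to Q$ are non-isomorphisms between
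indecomposable projective objects.
\end{lem}
\begin{proof}
The composites of the first kind span $\Hom(P,\Rad(Q\otimes X))$, and those of the
second kind span $\Hom(P,\Rad(Q)\otimes X)$. The quotient by both is
$\Hom(P,\Top(\Top(Q)\otimes X))$, which is dual to the space in question.
\end{proof}

\subsection{Primitive forms}
Let $\TT_m$ be the category of direct sums of $G_n$-modules $T(\tau)$ with
$m\ge\tau_1$ and $\tau_n\ge0$. Let $T(\alpha)$ and $T(\beta)$ belong to $\TT_m$,
with $\alpha$ strictly decreasing. Put $k=|\alpha|-|\beta|$, and let $W$ be the
$G_n$-module $S^k$ or $\Lambda^k$.

\begin{defn}
A linear form on $\Hom(T(\alpha),T(\beta)\otimes W)$ is \emph{$m$-primitive} if it
vanishes on the following composites, for all $T\in\TT_m$.
\begin{enumerate}
\item[(P1)] $\phi f$, where $f:T(\alpha)\to T$ is not a split monomorphism and
$\phi:T\to T(\beta)\otimes W$.
\item[(P2)] $(g\otimes1)\phi$, where $g:T\to T(\beta)$ is not a split epimorphism
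and $\phi:T(\alpha)\to T\otimes W$.
\end{enumerate}
\end{defn}

It is equivalent to let $T$ be indecomposable and $f$, $g$ non-isomorphisms.

\begin{prop}\label{dictionary}
Let $\lambda=\alpha'$ and $\mu=\beta'$. Put $X=\Gamma^k$ if $W=\Lambda^k$, and
$X=\Lambda^k$ if $W=S^k$. Then the space of $m$-primitive forms is isomorphic to
$\Hom_{G_m}(L(\mu)\otimes X,L(\lambda))$.
\end{prop}
\begin{proof}
For projective $P,P'\in\Pol_M$, we first construct a natural surjection
\begin{equation}\label{surj}
\Hom(P,P'\otimes X)\longrightarrow\Hom(\Sigma P,\Sigma P'\otimes W).
\end{equation}
For $X=\Gamma^k$ it is given by $\Sigma$. The module $\Lambda^k$ is the cokernel of
$$
\bigoplus_{i+j=k-2}V^{\otimes i}\otimes\Gamma^2\otimes V^{\otimes j}
\longrightarrow V^{\otimes k}.
$$
The functor $\Sigma$ takes this map to the corresponding map with $\Lambda^2$ in
place of $\Gamma^2$, whose cokernel is $S^k$. So for $X=\Lambda^k$ we define
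\eqref{surj} by lifting a map to $P'\otimes V^{\otimes k}$ and applying $\Sigma$. It
is onto, because $\Sigma$ is full and the kernel of $V^{\otimes k}\to S^k$ has a good
filtration.

Take $P=P(\lambda)$ and $P'=P(\mu)$. Then every element of the kernel of
\eqref{surj} factors through a sum of modules $P(\sigma)$ with $\sigma_1>n$. For
$X=\Gamma^k$ this is Theorem \ref{howe}. For $X=\Lambda^k$, the projectivity of
$T(\alpha)$ allows us to correct the lift by a map into the relations so that
$\Sigma$ kills it, and the theorem applies again.

By Lemma \ref{forms}, $\Hom_{G_m}(L(\mu)\otimes X,L(\lambda))$ is the space of forms
on $\Hom(P(\lambda),P(\mu)\otimes X)$ which vanish on the composites defined by
non-isomorphisms to or from the $P(\tau)$ with $\ell(\tau)\le m$. Such a form
vanishes on the kernel of \eqref{surj}. Indeed, if $\sigma_1>n$, then $P(\sigma)$ is
filtered by modules $\Delta(\tau)$ with $\tau_1>n\ge\lambda_1$, so its truncation has
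no nonzero map to $L(\lambda)$. Finally, \eqref{surj} sends the composites through
$P(\tau)$ to zero if $\tau_1>n$, and onto the composites (P1), (P2) through
$T(\tau')$ otherwise.
\end{proof}

\begin{lem}\label{heads}
Suppose that $\beta$ is strictly decreasing too, and that
$\Hom_{G_n}(L(\hat\beta)\otimes W,L(\hat\alpha))\ne0$. Then there is a nonzero
$m$-primitive form.
\end{lem}
\begin{proof}
Lemma \ref{forms} gives a nonzero form which vanishes on (P1) and (P2) for all
projective $T$. Let $T$ be arbitrary. In (P1), the target $T(\beta)\otimes W$ is
injective, so $\phi$ extends to the injective hull of $T$, and we may replace $T$ by
that hull. In (P2), $T(\alpha)$ is projective, so we may replace $T$ by its
projective cover.
\end{proof}

\begin{lem}\label{leading}
Every $m$-primitive form is a scalar multiple of the leading coefficient $c$.
\end{lem}
\begin{proof}
As $\dim W_{\alpha-\beta}\le1$, it suffices to show that a map $\phi$ with
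$c(\phi)=0$ is a sum of composites (P1) and (P2). Let $K$ be the kernel of
$T(\beta)\to\nabla(\beta)$. By (G4), $\phi$ maps $\Delta(\alpha)\subseteq T(\alpha)$
into $K\otimes W$. Apply (G2) to the adjoint map $\Delta(\alpha)\otimes W^*\to K$.
We find that $\phi|_{\Delta(\alpha)}$ is a sum of maps $(g\otimes1)\psi$, where
$\psi:\Delta(\alpha)\to T(\sigma)\otimes W$ and $g:T(\sigma)\to T(\beta)$ with
$\sigma<\beta$. By (G1), each $\psi$ extends to $T(\alpha)$. After subtracting
composites (P2), we may thus assume that $\phi$ factors through
$T(\alpha)/\Delta(\alpha)$. By (G2), $\phi$ is then a sum of maps through modules
$T(\sigma)$ with $\sigma<\alpha$, and these are composites (P1). All the
$T(\sigma)$ that we have used lie in $\TT_m$.
\end{proof}

\subsection{Height sequences}\label{normalized}
A height sequence $y\in\Z^m$ is \emph{normalized} if $y_m\in\{0,1\}$. Then
$\lambda=\lceil y/2\rceil$ and $\mu=\lfloor y/2\rfloor$ are restricted partitions,
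and $\mu_m=0$. If $y\ne0$, we put
$$
n=\lambda_1,\qquad\alpha=\lambda',\qquad\beta=\mu'.
$$
Thus $\alpha_j$ is the number of entries of $y$ which are at least $2j-1$, and
$\beta_j$ is the number of entries which are at least $2j$. Both $\alpha$ and
$\beta$ are strictly decreasing elements of $\Z^n$, and $\alpha/\beta$ is a
horizontal strip. By (G4), Proposition \ref{dictionary} and Lemma \ref{leading}, the
form $c$ on $\Hom(T(\alpha),T(\beta)\otimes S^k)$ is nonzero, and
\begin{equation}\label{criterion}
\text{$y$ is realized if and only if $c$ is $m$-primitive.}
\end{equation}
The next lemma shows that only projective modules $T$ need to be tested.

\begin{lem}\label{projective}
If $y$ is not realized, then $\Hom(T(\alpha),T(\beta)\otimes S^k)$ is spanned by
composites {\rm(P1)} and {\rm(P2)} in which $T\in\TT_m$ is projective.
\end{lem}
\begin{proof}
We work in $\Pol_m$, and keep the notation $P(\tau)$ for its projective covers.
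Call a partition $\tau$ \emph{large} if it is restricted and $\tau_1\ge n-1$. For
large $\tau$, the module $\Sigma P(\tau)$ is projective or zero.

If $\tau$ is not large, then $L(\lambda)$ is not a composition factor of
$L(\tau)\otimes\Lambda^k$. When $\tau_1\le n-2$, this is clear from the weights. When
$\tau$ is not restricted, $L(\tau)$ has a tensor factor $\Fr(\nu)$ with $\nu$ a
nonempty partition, and then so does every composition factor of
$L(\tau)\otimes\Lambda^k$.

Let $R$ be the sum of the images of all maps $P(\tau)\to\Rad P(\mu)$ with $\tau$
large. No composition factor of $\Rad P(\mu)/R$ has a large highest weight. Hence
every map $P(\lambda)\to\Rad P(\mu)\otimes\Lambda^k$ lands in $R\otimes\Lambda^k$, and
is a sum of maps through modules $P(\tau)\otimes\Lambda^k$ with $\tau$ large.

By Lemma \ref{steinberg} and our assumption, the head of $L(\mu)\otimes\Lambda^k$
consists of modules $L(\tau)$ with $\tau$ large and $\tau\ne\lambda$. So, modulo maps
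into $\Rad P(\mu)\otimes\Lambda^k$, every map $P(\lambda)\to P(\mu)\otimes\Lambda^k$
factors through a sum of such $P(\tau)$. Now apply \eqref{surj}.
\end{proof}

\section{Proof of the rule for exterior powers}

\subsection{The column word}
We begin by exchanging rows and columns.

\begin{prop}\label{columns}
Let $\lambda$ be a restricted partition and $\mu$ a partition, with
$\ell(\lambda)\le m$ and $\ell(\mu)<m$. Put $k=|\lambda|-|\mu|$. Then
$$
\Hom_{G_m}(L(\mu)\otimes\Gamma^k,L(\lambda))\ne0
$$
if and only if $\lambda/\mu$ is a horizontal strip and $w^*(\lambda,\mu)$ is realized.
In this case $\mu$ is restricted and the space is one dimensional.
\end{prop}
\begin{proof}
By (G4) and duality, the space has dimension at most one, and we may assume that
$\lambda/\mu$ is a horizontal strip. We may also assume $n=\lambda_1\ge1$. Then
$\alpha=\lambda'\in\Z^n$ is strictly decreasing with $\alpha_n\ge1$, and
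$\beta=\mu'$ satisfies $\alpha-\beta\in\{0,1\}^n$ and $\beta_1<m$.

We claim that a nonzero $m$-primitive form on
$\Hom(T(\alpha),T(\beta)\otimes\Lambda^k)$ exists if and only if
\begin{equation}\label{rational}
\text{$\beta$ is strictly decreasing and }
\Hom_{G_n}(L(\hat\beta)\otimes\Lambda^k,L(\hat\alpha))\ne0.
\end{equation}
One direction is Lemma \ref{heads}. Conversely, let $\xi\ne0$ be $m$-primitive. The
tilting modules $T(\beta)\otimes\Lambda^k$ and $T(\alpha)\otimes(\Lambda^k)^*$ belong
to $\TT_m$. Using the first as $T$ in (P1), we see that $\xi$ vanishes on every map
which is not a split monomorphism. Using the second as $T$ in (P2), we see that $\xi$
vanishes on every map whose adjoint $T(\alpha)\otimes(\Lambda^k)^*\to T(\beta)$ is not
a split epimorphism. As $\xi\ne0$, the module $T(\beta)$ is a summand of a projective
module, so $\beta$ is strictly decreasing. Moreover $\xi$ vanishes on (P1) and (P2) for
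all projective $T$, whether or not they lie in $\TT_m$. Lemma \ref{forms} now gives
\eqref{rational}.

By Proposition \ref{dictionary}, it remains to show that \eqref{rational} holds if and
only if $w^*(\lambda,\mu)$ is realized. If $\beta_j=\beta_{j+1}$ for some $j$, then
$\alpha_j=\beta_j+1$ and $\alpha_{j+1}=\beta_{j+1}$, so that $w^*(\lambda,\mu)$ has a
right turn. Thus we may assume that $\beta$ is strictly decreasing, which implies that
$\mu$ is restricted. Write $\beta=\delta+\kappa+2\nu$ as in Theorem \ref{tensor}. For
$i+j=n+1$ we have
$$
\hat\beta_i-i\equiv\kappa_j+n\equiv\beta_j-j\pmod 2.
$$
Hence, for any $J$, the word $w(\hat\beta+w_0\epsilon_J,\hat\beta)$ is
$w(\beta+\epsilon_J,\beta)$ read backwards. If it is realized, then
$\delta+w_0(\kappa+\epsilon_J)$ is restricted by Lemma \ref{steinberg}. Then
$\kappa+\epsilon_J$ is restricted, and the head of $T(\beta+\epsilon_J)$ is
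$L(\hat\beta+w_0\epsilon_J)$. By Lemma \ref{steinberg}, the head of
$L(\hat\beta)\otimes\Lambda^k$ is therefore the sum of the heads of those
$T(\beta+\epsilon_J)$, $|J|=k$, for which $w(\beta+\epsilon_J,\beta)$ read backwards is
realized. This is the required equivalence.
\end{proof}

\subsection{Shortening the runs}
The next result accounts for rules (1) and (2) of Definition \ref{good}.

\begin{prop}\label{shorten}
Let $y$ be a height sequence without repeated odd entries, and let $w$ be its word.
The following are equivalent.
\begin{enumerate}
\item[(a)] $y$ is realized.
\item[(b)] $\Hom_{G_m}(L(\mu)\otimes\Gamma^k,L(\lambda))\ne0$.
\item[(c)] $\partial_0w$ is realized.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $y$ is normalized. If $y=0$, all three statements hold. Otherwise we
use the notation of \ref{normalized}. The hypothesis says that
$\alpha-\beta\in\{0,1\}^n$.

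Consider the surjection
$$
\Hom(T(\alpha),T(\beta)\otimes S^k)\longrightarrow
\Hom(T(\alpha),T(\beta)\otimes\Lambda^k).
$$
It maps the composites (P1) onto the composites (P1), because
$T(\beta)\otimes S^k\to T(\beta)\otimes\Lambda^k$ splits. It does the same for (P2),
because $T(\alpha)$ is projective. As $\alpha-\beta$ is not a weight of $\mm$, the form
$c$ vanishes on its kernel. By Lemma \ref{leading}, the $m$-primitive forms on the two
sides correspond. Proposition \ref{dictionary} gives the equivalence of (a) and (b).

By Proposition \ref{columns}, it suffices to check that
$w^*(\lambda,\mu)=\partial_0w$. For $1\le j\le n$, the row $i=\beta_j+1$ is the first
row with $\mu_i=j-1$. We have $y_i=2j-2+\alpha_j-\beta_j$, and so
$$
w_i=y_i-2i\equiv\alpha_j+\beta_j-2j\pmod4.
$$
Thus $w^*(\lambda,\mu)$ is the subword of $w$ formed by these rows. They are the rows
with $y_i$ odd, and the rows $i>1$ with $y_i$ even and $y_{i-1}=y_i+2$. The last
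equality means $w_{i-1}=w_i$. So the omitted letters are exactly the even letters which
begin a run.
\end{proof}

\subsection{Deleting and inserting pairs}
We now compare height sequences which differ by pairs of equal entries.

\begin{prop}\label{delete}
Let $y^-$ be a height sequence, and let $y$ be obtained from it by inserting two entries
equal to $t$, where $t$ lies weakly between the first and the last entry of $y^-$. If
$y$ is realized, then so is $y^-$.
\end{prop}
\begin{proof}
By Lemma \ref{symmetries}, we may assume that $t=2d$ is even and that both sequences are
normalized and nonzero. They have the same $n$ and the same $k$, and with the obvious
notation
$$
\alpha=\alpha^-+2\omega_d,\qquad\beta=\beta^-+2\omega_d.
$$
Let $m$ be the length of $y$, and put $U=\Fr(\omega_d)$. The modules
$U\otimes T(\alpha^-)$ and $U\otimes T(\beta^-)$ are projective, with highest weights
$\alpha$ and $\beta$. So there are a split inclusion
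$\iota:T(\alpha)\to U\otimes T(\alpha^-)$ and a split projection
$p:U\otimes T(\beta^-)\to T(\beta)$. For $\phi:T(\alpha^-)\to T(\beta^-)\otimes S^k$,
define
$$
\phi^+=(p\otimes1)(1_U\otimes\phi)\iota.
$$
With suitable choices of highest weight vectors, $c(\phi^+)=c(\phi)$.

Suppose that $\phi$ is a composite (P1) or (P2) through a projective $T\in\TT_{m-2}$.
Then $U\otimes T$ is projective and lies in $\TT_m$. The map $f$, respectively $g$, has
its image in the radical of its target. Since tensoring with $U$ commutes with $\Rad$,
the same holds for $(1\otimes f)\iota$, respectively $p(1\otimes g)$. Hence $\phi^+$ is a
composite (P1) or (P2), and $c(\phi)=c(\phi^+)=0$ by \eqref{criterion}. As $c\ne0$,
these $\phi$ do not span. By Lemma \ref{projective}, $y^-$ is realized.
\end{proof}

Insertion does not always preserve realized sequences, but it does so if we start from
one without repetitions.

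\begin{prop}\label{insert}
Let $z$ be a strictly decreasing realized height sequence of length at least two. Let $y$
be obtained from $z$ by inserting any number of pairs of equal entries, with values weakly
between the first and the last entry of $z$. Then $y$ is realized.
\end{prop}
\begin{proof}
We normalize $z$, and let $n$, $\alpha^0$, $\beta^0$ and $k_0$ be its data. As the entries
of $z$ are distinct, consecutive entries of $\alpha^0$, and of $\beta^0$, differ by $1$ or
$2$. So $\alpha^0-\delta$ and $\beta^0-\delta$ are restricted. The heads of $T(\alpha^0)$
and $T(\beta^0)$ are $L(a)$ and $L(b)$, where
$$
a=\delta+w_0(\alpha^0-\delta),\qquad b=\delta+w_0(\beta^0-\delta).
$$
These weights are restricted, and $a=b+\epsilon_I$ for a set $I$ with $k_0$ elements.

Let $w$ be the word of $z$. By the proofs of Propositions \ref{columns} and \ref{shorten},
the height sequence $a+b$ has the word $\partial_0w$, and it is realized. Since $w$ has no
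reversal, any two runs of even letters in $w$ are separated by an odd letter. Hence
$\partial_0w$ has no even reversal. It follows that $a+b+\omega_n$ is a realized height
sequence without repeated odd entries. Apply Proposition \ref{shorten}(b) to it and
dualize. We obtain a nonzero map
$$
\gamma:L(b)\otimes\det\longrightarrow L(a)\otimes S^{n-k_0}.
$$
By (G4), its leading coefficient is a nonzero multiple of $\prod_{i\notin I}x_i$.

For $s\ge0$, compose $\gamma$ with the multiplication in $S$ and with the map of Lemma
\ref{cartier}:
$$
L(b)\otimes\det\otimes S^{k_0+2s}\longrightarrow L(a)\otimes S^{n+2s}
\longrightarrow L(a)\otimes\det\otimes\Fr(s\epsilon_1).
$$
This is nonzero on the tensor product of a highest weight vector with
$x_1^{2s}\prod_{i\in I}x_i$. As the target is simple, we obtain a surjection
\begin{equation}\label{onto}
L(b)\otimes S^{k_0+2s}\longrightarrow L(a)\otimes\Fr(s\epsilon_1).
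\end{equation}

Inserting a pair with value $t$ adds $2\omega_{\lceil t/2\rceil}$ to $\alpha^0$ and
$2\omega_{\lfloor t/2\rfloor}$ to $\beta^0$. So the data of $y$ are
$$
\alpha=\alpha^0+2\nu^+,\qquad\beta=\beta^0+2\nu,\qquad k=k_0+2s,
$$
where $\nu^+/\nu$ is a horizontal strip and $s$ is its size. By the classical Pieri rule,
$\Fr(\nu^+)$ is a summand of $\Fr(\nu)\otimes\Fr(s\epsilon_1)$. Tensoring \eqref{onto} with
$\Fr(\nu)$, we get a nonzero map
$$
L(b+2\nu)\otimes S^k\longrightarrow L(a+2\nu^+).
$$
By Theorem \ref{tensor}, $b+2\nu=\hat\beta$ and $a+2\nu^+=\hat\alpha$. Lemma \ref{heads} and
Proposition \ref{dictionary} show that $y$ is realized.
\end{proof}

\subsection{An obstruction}
The following proposition explains why a reversal at one place can forbid a reversal far
away from it.

\begin{prop}\label{obstruction}
Let $y\in\Z^m$ be a height sequence with $y_{m-1}=y_m=0$, which begins with $t+2,t,t$ for
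some odd $t$. Suppose that $t$ occurs exactly twice, and that no other odd entry is
repeated. Then $y$ is not realized.
\end{prop}
\begin{proof}
We have $t=2n-3$, and
$$
\alpha=(\alpha_1,\dots,\alpha_{n-2},3,1),\qquad\beta=(\beta_1,\dots,\beta_{n-2},1,0).
$$
Moreover $\alpha_1\le m-2$, and $\alpha_i-\beta_i\le1$ for $i\le n-2$. Put
$$
\sigma=(\alpha_1,\dots,\alpha_{n-2},2,0),\qquad T=T(\sigma)\otimes\Fr(\epsilon_1).
$$
The weight $\sigma$ is strictly decreasing. By Theorem \ref{tensor}, $T$ is a direct sum of
projective modules of the form $T(\sigma+2\epsilon_j)$. Hence $T\in\TT_m$, and $T(\alpha)$ is
not a summand of $T$. By \eqref{criterion}, it suffices to find a map
$T(\alpha)\to T\to T(\beta)\otimes S^k$ with nonzero leading coefficient.

As $\sigma/\beta$ is a horizontal strip, there is a map
$\phi:T(\sigma)\to T(\beta)\otimes S^{k-2}$ with $c(\phi)=x^{\sigma-\beta}$. Let
$u=F_{n-1}v_\sigma$, where $F_{n-1}$ is the Chevalley generator. Its weight is
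$\alpha-2\epsilon_{n-1}$. Since $\sigma_{n-1}-\sigma_n=2$ and the quantum integer $[2]$
vanishes, $u$ is a highest weight vector for $B^+$. The exponents of $x_{n-1}$ and $x_n$ in
$x^{\sigma-\beta}$ are $1$ and $0$. Thus $F_{n-1}x^{\sigma-\beta}\ne0$, and the equivariance
of $\pi_\beta$ gives
$$
(\pi_\beta\otimes1)\phi(u)\ne0.
$$

For each $j$, the elements $x_1^2,\dots,x_j^2$ span a $B^+$-submodule of $\Fr(\epsilon_1)$. As
$\alpha$ is strictly decreasing, (G3) gives
$\Ext^1_{B^+}(\C_{\alpha-2\epsilon_i},T(\sigma))=0$ for all $i$. It follows that $T$ contains
a highest weight vector of weight $\alpha$ of the form
$$
u\otimes x_{n-1}^2+\sum_{i\le n-2}u_i\otimes x_i^2.
$$
It defines a map $\Delta(\alpha)\to T$, which extends to a map $h:T(\alpha)\to T$. Compose $h$
with $\phi\otimes1$ and with the multiplication $S^{k-2}\otimes\Fr(\epsilon_1)\to S^k$. The
leading coefficient of the composite is
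$$
(\pi_\beta\otimes1)\phi(u)\cdot x_{n-1}^2+
\sum_{i\le n-2}(\pi_\beta\otimes1)\phi(u_i)\cdot x_i^2.
$$
The $i$-th term of the sum is zero, because $\alpha-\beta-2\epsilon_i$ has a negative entry
and so is not a weight of $S$. The first term is nonzero.
\end{proof}

\subsection{Proof of Theorem \ref{pieri}}
By Lemmas \ref{levi} and \ref{steinberg}, we have to show that realized words obey the
recursion of Definition \ref{good}. Rule (1) is Proposition \ref{shorten}. Rule (2) follows
from it after adding $\omega_m$ to the height sequence, by Lemma \ref{symmetries}. So let $y$
have a repeated even entry and a repeated odd entry. We must prove that $y$ is realized if and
only if $\bar y$ is a realized height sequence.

Suppose that $\bar y$ is a realized height sequence. Add a copy of $y_1$ to $y$, and a copy of
$y_m$, where this is needed to make their multiplicities odd. The resulting sequence is
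obtained from $\bar y$ by inserting pairs, so it is realized by Proposition \ref{insert}. By
Lemma \ref{symmetries}, $y$ is realized.

Conversely, suppose that $y$ is realized. Let $d_t$ be the number of entries of $y$ equal to
$t$, and call $t$ \emph{interior} if $y_m<t<y_1$. We use Lemma \ref{symmetries} freely.

\smallskip
\emph{Step 1. There is no $t$ such that $d_t$ and $d_{t+1}$ are even while $d_{t-1}$ and
$d_{t+2}$ are positive.}

Suppose that there is one. As $y$ is a height sequence, $d_t$ and $d_{t+1}$ are not both zero.
Pass to consecutive entries and apply Proposition \ref{delete}. We obtain a realized sequence
in which the multiplicities of $t+2,t+1,t,t-1$ are $1,2,0,1$ or $1,0,2,1$, and which has no
other entries. After a reflection and a shift, it is $(3,2,2,0)$. Its word is $1200$, and
$\partial_0(1200)=10$ has a right turn. This contradicts Proposition \ref{shorten}.

\smallskip
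Let $t$ be interior, with $d_t$ positive and even. If $d_{t-1}=0$, then $d_{t-2}>0$, so Step 1
forces $d_{t+1}=0$. The same holds with the two sides exchanged. Thus $d_{t-1}$ and $d_{t+1}$
are both positive or both zero. In the second case we call $t$ \emph{isolated}.

\smallskip
\emph{Step 2. There is no isolated $t$.}

Suppose that there is one. Choose an isolated $t$ and a repeated entry $t_0$ of the opposite
parity so that $|t-t_0|$ is minimal. After a reflection and a shift, $t_0=0<t$. Keep only the
entries from the last one equal to $t+2$ to the second one equal to $0$. By minimality, no odd
$s$ with $0<s<t$ is isolated. So, for each such $s$, we may delete pairs of entries $s$ until at
most one remains, and we still have a height sequence. We also delete pairs of entries $t$ until
two remain. By Proposition \ref{delete}, the result is realized. This contradicts Proposition
\ref{obstruction}.

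\smallskip
\emph{Step 3. Conclusion.}

Suppose that $t$ and $t+1$ are interior, and that $d_t$ and $d_{t+1}$ are even. One of the two is
positive. By Step 2, the multiplicities on both sides of it are positive. Thus both $d_t$ and
$d_{t+1}$ are positive, and then so are $d_{t-1}$ and $d_{t+2}$. This contradicts Step 1. Hence
$\bar y$ is a height sequence. It is obtained from $y$ by removing entries at the two ends and by
deleting pairs of equal interior entries, and all the intermediate sequences are height sequences.
By Proposition \ref{delete}, $\bar y$ is realized. \qed

\section{The branching rules}

From now on, we know that the realized words are the good words.

\subsection{Restriction from $G_r$ to $G_{r-1}$}
We first relate the levels of a restriction to tensor products with divided powers.

\begin{lem}\label{levels}
Let $\lambda$ and $\mu$ be partitions with fewer than $r$ parts, and let
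$k=|\lambda|-|\mu|\ge0$. Then, for large $M$,
$$
\Hom_{G_{r-1}}\bigl(L(\mu),\Res^{G_r}_{G_{r-1}}L(\lambda)\bigr)\simeq
\Hom_{G_M}(L(\mu)\otimes\Gamma^k,L(\lambda)).
$$
\end{lem}
\begin{proof}
Let $Y$ be the sum of those weight spaces of the $G_{M+1}$-module $L(\lambda)$ whose weights have
last entry $k$. It is a $G_M$-module. For polynomial $Z$ of degree $|\mu|$, there is a natural
isomorphism
$$
\Hom_{G_M}(Z,Y)\simeq\Hom_{G_M}(Z\otimes\Gamma^k,L(\lambda)).
$$
Indeed, both sides are left exact in $Z$, and on the projective generators
$Z=\Gamma^{\tau_1}\otimes\Gamma^{\tau_2}\otimes\cdots$ both are the weight space
$L(\lambda)_{(\tau,k)}$. In particular, $Y$ can contain $L(\tau)$ only if $\lambda/\tau$ is a
horizontal strip, and then $\ell(\tau)<r$. So the truncation to $G_{r-1}$ kills no nonzero
submodule of $Y$, and therefore it does not change $\Hom(L(\mu),Y)$. The truncation of $Y$ is the
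$k$-th level of the $G_r$-module $L(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branching}]
By Lemma \ref{levels}, Proposition \ref{columns} and Theorem \ref{pieri}, the socle of the
restriction of $L(\lambda^0)$ is the direct sum of the $L(\mu^0)$ described in the theorem, and all
these $\mu^0$ are restricted partitions. By the classical branching rule, the restriction of
$\Fr(\lambda^1)$ is the direct sum of the $\Fr(\mu^1)$. We have
$L(\lambda)\simeq L(\lambda^0)\otimes\Fr(\lambda^1)$, and tensoring with $\Fr(\mu^1)$ commutes with
$\Soc$. So the formula follows from Theorem \ref{tensor}(1). The weight $\mu^0+2\mu^1$ determines
$\mu^0$ and $\mu^1$, which shows that the socle is multiplicity free.
\end{proof}

\subsection{Derivatives of Hecke algebra modules}
The Schur functor $\mathcal F$ is the quotient functor which kills the simple modules with
non-restricted labels, and it takes tensor products to induction products \cite{Do2}.

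\begin{proof}[Proof of Theorem \ref{hecke}]
Let $\mu$ be a restricted partition of $N-k$. The $G_N$-module $Z=L(\mu)\otimes\Lambda^k$ is a
quotient of $V^{\otimes N}$, so no nonzero quotient of $Z$ is killed by $\mathcal F$. Hence
$\mathcal F$ does not change $\Hom(Z,L(\lambda))$. As $\mathcal F\Lambda^k=\triv$, Frobenius
reciprocity gives
\begin{align*}
\Hom_{H_{N-k}}\bigl(D^\mu,\Hom_{H_k}(\triv,D^\lambda)\bigr)
&\simeq\Hom_{H_N}(\Ind(D^\mu\boxtimes\triv),D^\lambda)\\
&\simeq\Hom_{G_N}(L(\mu)\otimes\Lambda^k,L(\lambda)).
\end{align*}
The result follows from Theorem \ref{pieri}.
\end{proof}

\end{document}
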